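# Controlling Electroweak Penguin and Rescattering Effects in Constraints on the CKM Angle γ from B → πK and B → πK* Decays

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rescattering corrections to the Fleischer–Mannel bound on the CKM angle $\gamma$ can be taken from $B^\pm\to K^\pm K$ data, but the electroweak penguin correction has so far had to be estimated. We show that it is fixed by the time-dependent CP asymmetry of $B_d\to\pi^0K_S$ and by the neutral $B\to K\bar K$ modes. The result is a closed-form bound in which no topology is neglected and the tree-to-penguin ratio is left free. It holds for finite, explicitly parametrized $SU(3)$ breaking, and we prove that it is optimal for its inputs. For $B\to\pi K^*$, the same argument turns the bound into a determination of $\gamma$, with the electroweak penguin read off from the $\rho^0K_S$ band of the $B_d\to K_S\pi^+\pi^-$ Dalitz plot. In this determination $SU(3)$ is applied neither to a colour-allowed emission amplitude nor to the dominant penguin amplitude.

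## 1 Introduction

The ratio of CP-averaged decay rates

$$
R\equiv\frac{\tau_{B^+}}{\tau_{B_d}}\,\frac{{\rm BR}(B_d\to\pi^\mp K^\pm)}{{\rm BR}(B^\pm\to\pi^\pm K)} \tag{1}
$$

satisfies $R\ge\sin^2\gamma$ if rescattering and electroweak penguins are neglected [1]. The averages [2, 3]

$$
{\rm BR}(B_d\to\pi^\mp K^\pm)=(2.00\pm0.04)\times10^{-5},\qquad {\rm BR}(B^\pm\to\pi^\pm K)=(2.39\pm0.06)\times10^{-5} \tag{2}
$$

give $R=0.90\pm0.03$. The central value would exclude $72^\circ\lesssim\gamma\lesssim108^\circ$. With both corrections included, the bound reads [4, 5]

$$
R\ge\kappa\sin^2\gamma+\frac{A_0^2}{4\kappa\sin^2\gamma},\qquad
\kappa=\frac{|1+\epsilon\, w\,e^{i\Delta}|^2}{w^2},\qquad w^2=1+2\rho\cos\theta\cos\gamma+\rho^2 . \tag{3}
$$

Here $A_0$ measures direct CP violation in $B_d\to\pi^\mp K^\pm$, $\rho e^{i\theta}$ describes rescattering, and $\epsilon e^{i\Delta}$ is the colour-suppressed electroweak penguin.

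Fleischer [4, 5] showed how $\rho e^{i\theta}$ can be obtained from $B^\pm\to K^\pm K$ (see also [6, 7]). This leaves $\epsilon e^{i\Delta}$ undetermined, as was stressed in [5, 8], and $\epsilon$ slightly above 5% is enough to remove the exclusion for $R=0.90$. The electroweak penguin has since been expressed through a ratio of tree-operator matrix elements [9, 10], which enters the resulting bounds as an unknown complex parameter. It has also been calculated in QCD factorization [11], and the $\pi^0K^0$ rate has been suggested as a clue to its sign [12].

Later strategies avoid this parameter by applying $SU(3)$ flavour symmetry to larger amplitudes:

- The Neubert–Rosner bound [13], the neutral strategy of Buras and Fleischer [10] and their successors [14] take the $I=3/2$ amplitude from $B^+\to\pi^+\pi^0$. They also relate the colour-allowed electroweak penguin to the colour-allowed tree.
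- The method of [15] needs no $B\to\pi\pi$ input, but uses the latter relation and neglects annihilation.
- The Dalitz-plot methods of [16] use $SU(3)$ for the colour-allowed electroweak penguin. That of [17] omits electroweak penguins and assumes that rescattering is negligible.
- Global fits [18, 19] relate all amplitudes through $SU(3)$, supplemented by a parametrization of its breaking.

In this paper, we keep the isospin character of the original bound and take *both* corrections from experiment. Two of our ingredients are known: the relations between electroweak penguin and tree amplitudes [9, 13, 20], and the fact that $B_d\to\pi^0K_S$ measures the ratio of its own two weak amplitudes [10]. What is new, to our knowledge, is the identity (14) that results from combining them, the optimal bound (19), and the determination (33).

The outline is as follows. Section 2 introduces the amplitudes and observables. In Section 3, we eliminate the electroweak penguin and derive the bound. In Section 4, the rescattering terms are fixed through $B\to K\bar K$ decays. Section 5 treats $B\to\pi K^*$, Section 6 gives examples, and Section 7 contains the conclusions.

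## 2 Decay Amplitudes, Observables and Electroweak Penguins

We take $0<\gamma<\pi$. By CKM unitarity, a $\bar b\to\bar s$ amplitude and its CP conjugate have the form

$$
\psi=a+u\,e^{i\gamma},\qquad\bar\psi=a+u\,e^{-i\gamma}, \tag{4}
$$

where $a$ and $u$ contain only strong phases. Equivalently,

$$
2i\sin\gamma\;a=\bar\psi\,e^{i\gamma}-\psi\,e^{-i\gamma},\qquad 2i\sin\gamma\;u=\psi-\bar\psi . \tag{5}
$$

We define all $q\bar q'$ states with a plus sign, take $\pi^0=(u\bar u-d\bar d)/\sqrt2$, and set

$$
\psi_{+0}=A(B^+\to\pi^+K^0),\quad\psi_{-+}=A(B_d^0\to\pi^-K^+),\quad\psi_{00}=-\sqrt2\,A(B^0_d\to\pi^0K^0).
$$

All amplitudes are normalized to the CP-averaged $B^\pm\to\pi^\pm K$ rate. The asymmetries $A_+$ and $A_0$ of [5] are then given by

$$
|\psi_{+0}|^2=1+A_+,\quad|\bar\psi_{+0}|^2=1-A_+,\quad|\psi_{-+}|^2=R+A_0,\quad|\bar\psi_{-+}|^2=R-A_0 . \tag{6}
$$

For a $B_d$ decay into a CP eigenstate with eigenvalue $\sigma$, the usual coefficients $C$ and $S$ of the time-dependent asymmetry fix $\xi=\bar\psi/\psi$ through

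$$
|\xi|^2=\frac{1-C}{1+C},\qquad S=-\sigma\sqrt{1-C^2}\,\sin(2\beta-\arg\xi). \tag{7}
$$

The mixing phase $2\beta$ is known from $B_d\to J/\psi K_S$. There are two solutions for $\arg\xi$, and a value of $\gamma$ is excluded if it is excluded for both.

By (5), the decay $B_d\to\pi^0K_S$ therefore gives [10]

$$
z\equiv\frac{u_{00}}{a_{00}}=Z(\xi_{00}),\qquad Z(\xi)\equiv\frac{1-\xi}{\xi\,e^{i\gamma}-e^{-i\gamma}}, \tag{8}
$$

as a known function of $\gamma$. Here and below we leave aside isolated values of $\gamma$ at which a denominator vanishes.

Let us now turn to the electroweak penguin operators. Writing the light-quark charges as $e_q=\delta_{qu}-1/3$, we bring the effective Hamiltonian into the form

$$
{\cal H}\propto e^{i\gamma}\,(Q+O_u)-q\,Q'+O_c . \tag{9}
$$

In $O_u$ and $O_c$, the light quarks other than the outgoing $\bar s$ appear only as flavour singlets. The operators $Q$ and $Q'$ both mediate $\bar b\to\bar s u\bar u$.

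The coefficients $C_7$ and $C_8$ are small, and the ratios $(C_9\pm C_{10})/(C_2\pm C_1)$ agree to within 3% [9]. Up to these small terms, and a 1% electroweak admixture in $Q$, a Fierz transformation gives

$$
\begin{aligned}
Q&=C_2\,(\bar bu)(\bar us)+C_1\,(\bar bs)(\bar uu),\\
Q'&=C_2\,(\bar bs)(\bar uu)+C_1\,(\bar bu)(\bar us),\\
q&=-\frac32\,\frac{C_9+C_{10}}{C_1+C_2}\left|\frac{V_{cb}V_{cs}}{V_{ub}V_{us}}\right|\approx0.64,
\end{aligned} \tag{10}
$$

with colour-singlet $V-A$ currents. Thus $Q'$ is $Q$ with the two outgoing antiquarks exchanged. We keep the small terms in the definitions of $Q$ and $Q'$. By the *symmetry limit* we mean that they are dropped and that $m_u=m_d=m_s$.

We classify matrix elements by Wick contractions in full QCD [21], so that rescattering is included to all orders. If the $u$ and $\bar u$ of $Q$ or $Q'$ are contracted with each other, the flavour flow is that of $O_u$ or $O_c$. We collect these contributions in a penguin amplitude ${\cal P}+{\cal U}e^{i\gamma}$. The other contractions of $Q$ that we need are:

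- ${\cal T}$: the $u$ and $\bar s$ form a meson, and the $\bar u$ joins the spectator.
- ${\cal C}$: the $u$ and $\bar u$ form a meson, and the $\bar s$ joins the spectator.
- ${\cal A}$: the $\bar u$ annihilates the spectator.
- ${\cal E}$: the $\bar s$ (or the $\bar d$, in $\bar b\to\bar d$ decays) annihilates the spectator.

A prime denotes the contraction of $Q'$ with the roles of $\bar s$ and $\bar u$ exchanged. Self-contractions of the $\pi^0$ cancel by isospin. Listing the contractions for each mode, we obtain

$$
\begin{aligned}
\psi_{+0}&={\cal P}-q\,{\cal E}'+({\cal U}+{\cal A})\,e^{i\gamma},\\
\psi_{-+}&={\cal P}-q\,{\cal C}'+({\cal U}+{\cal T})\,e^{i\gamma},\\
\psi_{00}&={\cal P}+q\,{\cal T}'+({\cal U}-{\cal C})\,e^{i\gamma}.
\end{aligned} \tag{11}
$$

Only isospin has been used here, and isospin-breaking corrections can be absorbed in ${\cal T},{\cal C},{\cal T}',{\cal C}'$.

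For equal quark masses, a contraction does not depend on the flavour labels of its lines. In the symmetry limit, each primed amplitude therefore equals the unprimed one. This reproduces Eqs. (17) and (18) of [9].

## 3 Controlling the Electroweak Penguin Effects

The amplitudes ${\cal T}$ and ${\cal C}'$ enter neither $B^+\to\pi^+K^0$ nor $B^+\to K^+\overline{K^0}$. They can be adjusted to reproduce $R$ and $A_0$ for any $\gamma$, even in the symmetry limit. Unless something is assumed about the size of ${\cal C}'$, an additional observable is therefore needed to obtain a bound from $R$.

This observable is provided by $z$. We define

$$
\Omega\equiv{\cal U}-{\cal E}',\qquad p\equiv a_{+0}-q\,\Omega={\cal P}-q\,{\cal U}, \tag{12}
$$

where $\Omega$ contains only loop and annihilation contractions. From (11) we read off

$$
a_{-+}=p+q\,u_{00}+q({\cal C}-{\cal C}'),\qquad a_{00}=p+q\,u_{-+}+q({\cal T}'-{\cal T}). \tag{13}
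$$

Inserting $u_{00}=z\,a_{00}$ and the second relation into the first, we arrive at the identity

$$
a_{-+}-q^2z\,u_{-+}=(1+qz)\,p+\eta, \tag{14}
$$

with

$$
\eta=q\,({\cal C}-{\cal C}')+q^2z\,({\cal T}'-{\cal T}). \tag{15}
$$

The remainder $\eta$ vanishes in the symmetry limit, whatever the size of the electroweak penguin. Its first term is a symmetry-breaking correction to a colour-suppressed amplitude. In the second, the breaking in the colour-allowed amplitude is reduced by $q^2z$. For $|{\cal C}|=0.08$, $|{\cal T}|=0.2$, $|z|=0.1$ and 20% breaking, the two terms are $0.010$ and $0.002$.

The accuracy of the relations between primed and unprimed amplitudes is under debate [19, 22]. We therefore assume only that $|\eta|\le\bar\eta$, and keep $\bar\eta$ arbitrary.

Let $L$ denote the left-hand side of (14), and set $x=q^2z$. By (5),

$$
2i\sin\gamma\;L=\bar\psi_{-+}\,(e^{i\gamma}+x)-\psi_{-+}\,(e^{-i\gamma}+x). \tag{16}
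$$

We have $|e^{\pm i\gamma}+x|^2=n\pm m$, where

$$
n=1+2\,{\rm Re}\,x\,\cos\gamma+|x|^2,\qquad m=2\,{\rm Im}\,x\,\sin\gamma .
$$

The two terms in (16) thus have squared moduli $\hat R-\hat A$ and $\hat R+\hat A$, with

$$
\hat R=nR-mA_0,\qquad\hat A=nA_0-mR . \tag{17}
$$

The relative phase of $\psi_{-+}$ and $\bar\psi_{-+}$ is not observable. As it varies, $|L|\sin\gamma$ takes all values between $F_-$ and $F_+$, and no others, where

$$
F_\pm=\frac12\left|\sqrt{\hat R+\hat A}\pm\sqrt{\hat R-\hat A}\right| . \tag{18}
$$

In Section 4 we shall find that the information on $B^\pm\to\pi^\pm K$ and on $\Omega$ allows $|p|$ to take exactly the values in an interval $[p_-,p_+]$. Applying the triangle inequality to (14), we obtain our first result:

$$
\boxed{\;|1+qz|\,p_--\bar\eta\;\le\;\frac{F_+}{\sin\gamma}\qquad\text{and}\qquad\frac{F_-}{\sin\gamma}\;\le\;|1+qz|\,p_++\bar\eta\;} \tag{19}
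$$

No expansion has been made, and nothing has been assumed about the sizes or phases of ${\cal T}$ and ${\cal C}$.

These conditions are also sufficient: every $\gamma$ that satisfies (19) is realized by amplitudes of the form (11) that have $|\eta|\le\bar\eta$ and reproduce all the inputs.

To prove this, note that (19) says that the intervals $|1+qz|\,[p_-,p_+]$ and $[F_-,F_+]/\sin\gamma$ are at most $\bar\eta$ apart. We can therefore choose admissible $a_{+0}$, $u_{+0}$, $\Omega$, and a relative phase of $\psi_{-+}$ and $\bar\psi_{-+}$, such that $|L|$ and $|(1+qz)p|$ differ by at most $\bar\eta$. A common rotation of $\psi_{-+}$ and $\bar\psi_{-+}$ aligns $L$ with $(1+qz)p$. Then $\eta\equiv L-(1+qz)p$ satisfies $|\eta|\le\bar\eta$.

For any ${\cal U}$, we now set

$$
\begin{gathered}
{\cal P}=p+q\,{\cal U},\qquad{\cal E}'={\cal U}-\Omega,\qquad{\cal A}=u_{+0}-{\cal U},\qquad{\cal T}'={\cal T}=u_{-+}-{\cal U},\\
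{\cal C}={\cal U}-z\,(p+q\,u_{-+}),\qquad{\cal C}'={\cal C}-\eta/q .
\end{gathered}
$$

Substitution into (11) returns the chosen $\psi_{+0}$ and $\psi_{-+}$, together with their conjugates, and gives $u_{00}=z\,a_{00}$. Should $a_{00}$ happen to vanish, we shift ${\cal T}'$ slightly and readjust ${\cal C}$ and ${\cal C}'$ at fixed $z$ and $\eta$. Hence no stronger constraint than (19) follows from these inputs.

The connection with (3) is seen for $\bar\eta=0$ and $p_-=p_+=|p|$. With $\hat\kappa=|(1+qz)\,p|^2$, the conditions (19) become $(\hat\kappa\sin^2\gamma-F_-^2)(\hat\kappa\sin^2\gamma-F_+^2)\le0$. Since $F_+^2+F_-^2=\hat R$ and $F_+F_-=|\hat A|/2$, this is

$$
\hat R\ge\hat\kappa\sin^2\gamma+\frac{\hat A^2}{4\hat\kappa\sin^2\gamma}. \tag{20}
$$

The bound has kept its form, but $\epsilon$ and $\Delta$ have disappeared. For $q=0$ it reduces to (3) with $\epsilon=0$.

## 4 Controlling the Remaining Rescattering Effects

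It remains to determine $p_\pm$. With $\bar\lambda=|V_{us}/V_{ud}|=0.231$, the $B\to K\bar K$ amplitudes can be written as $\chi=-\bar\lambda\,a+u\,e^{i\gamma}/\bar\lambda$, up to CKM corrections of relative order $\bar\lambda^4$. In the symmetry limit, the contractions are

$$
\begin{aligned}
B^+\to K^+\overline{K^0}:&\quad a={\cal P}-q\,{\cal E},&&u={\cal U}+{\cal A},\\
B_d^0\to K^0\overline{K^0}:&\quad a_K={\cal P}+{\cal P}_A,&&u_K={\cal U}+{\cal U}_A,\\
B_d^0\to K^+K^-:&\quad a_E={\cal P}_A-q\,{\cal A},&&u_E={\cal U}_A+{\cal E},
\end{aligned} \tag{21}
$$

where ${\cal P}_A$ and ${\cal U}_A$ describe penguin annihilation. The first line is the relation used in [5]. The other two give

$$
u_K-u_E=\Omega,\qquad a_K-a_E=p+q\,u_{+0}. \tag{22}
$$

We denote the CP-averaged rates of the three modes, in our normalization, by $R_+$, $R_K$ and $R_E$. There are two ways of using them.

The first follows [5] and determines the rescattering terms. The charged mode provides $\rho e^{i\theta}=u_{+0}/a_{+0}$, and thus $|a_{+0}|=1/w$, up to a two-fold ambiguity. The time-dependent asymmetry of $B_d\to K_SK_S$ provides $Z_K=Z(\xi_K)$, and thus $z_K\equiv u_K/a_K=-\bar\lambda^2Z_K$. Since $a_{+0}=p+q\,\Omega$, we have identically

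$$
(1+qz_K)\,p=a_{+0}-q^2z_K\,u_{+0}-\eta_K,\qquad\eta_K\equiv q\left[\Omega-z_K\,(p+q\,u_{+0})\right]. \tag{23}
$$

In the symmetry limit, (22) gives $\eta_K=-q\,(u_E-z_Ka_E)$, which is governed by the rare mode $B_d\to K^+K^-$. The analogue of (5) yields

$$
2i\sin\gamma\,(u_E-z_Ka_E)=\bar\lambda\left[\chi_E\,(1+Z_Ke^{-i\gamma})-\bar\chi_E\,(1+Z_Ke^{i\gamma})\right],
$$

and the Cauchy–Schwarz inequality implies

$$
|\eta_K|\le\frac{q\bar\lambda}{\sin\gamma}\sqrt{R_E\left(1+2\,{\rm Re}\,Z_K\cos\gamma+|Z_K|^2\right)} . \tag{24}
$$

For the measured $R_E\approx0.0035$ [2], $\gamma=65^\circ$ and the short-distance value $Z_K\approx-0.4$, the right-hand side is $0.009$.

Let $\bar\eta_K$ be the right-hand side of (24) plus any chosen allowance for symmetry breaking. As $\eta_K$ ranges over the disc of this radius, (23) gives the interval with end points

$$
p_\pm=\frac{1}{|1+qz_K|}\,\max\left\{0,\;\frac{|1-q^2z_K\,\rho e^{i\theta}|}{w}\pm\bar\eta_K\right\}. \tag{25}
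$$

Up to the bounded remainder $\eta_K$, the parameter in (20) is therefore

$$
\hat\kappa=\frac{|1+qz|^2}{|1+qz_K|^2}\;\frac{|1-q^2z_K\,\rho e^{i\theta}|^2}{1+2\rho\cos\theta\cos\gamma+\rho^2}. \tag{26}
$$

In contrast to $\kappa$, it is fixed by observables as a function of $\gamma$. To first order,

$$
\hat\kappa=1+2q\,{\rm Re}(z-z_K)-2\rho\cos\theta\cos\gamma,\qquad{\rm Re}\,z=\frac{S_{\pi^0K_S}-\sin2\beta}{2\cos2\beta\,\sin\gamma}.
$$

The second way needs only the three $K\bar K$ rates. It makes no use of the amplitudes $a$ in (21), and so remains valid for arbitrary $SU(3)$ breaking in ${\cal P}$. For each mode, $2|u|\sin\gamma=\bar\lambda\,|\chi-\bar\chi|$, and $|\chi-\bar\chi|^2$ is at most four times the CP-averaged rate. Together with (21) and (22), this gives

$$
|u_{+0}|\sin\gamma\le\mu_+\equiv\zeta\bar\lambda\sqrt{R_+},\qquad|\Omega|\sin\gamma\le\mu_0\equiv\zeta\bar\lambda\left(\sqrt{R_K}+\sqrt{R_E}\right), \tag{27}
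$$

with $\zeta=1$ in the symmetry limit. A value $\zeta>1$ allows for symmetry breaking. Rate bounds of this type go back to [6, 7].

To find the exact range of $|p|$ under (27), let $2\varphi=\arg(\psi_{+0}/\bar\psi_{+0})$. Equations (5) and (6) give

$$
|u_{+0}|\sin\gamma=G(\varphi),\qquad|a_{+0}|\sin\gamma=G(\gamma-\varphi),\qquad G(t)\equiv\left[\frac{1-\sqrt{1-A_+^2}\,\cos2t}{2}\right]^{1/2}. \tag{28}
$$

The function $G$ is even, has period $\pi$, and increases on $[0,\pi/2]$. The first condition in (27) therefore requires $\mu_+\ge G(0)$. It is then equivalent to $|\varphi|\le\varphi_0$ modulo $\pi$, where $\varphi_0$ is the largest angle in $[0,\pi/2]$ with $G(\varphi_0)\le\mu_+$.

With $\tilde\gamma=\min(\gamma,\pi-\gamma)$, the quantity $|a_{+0}|\sin\gamma$ fills the interval between

$$
G_-=G\big(\max\{\tilde\gamma-\varphi_0,\,0\}\big)\qquad\text{and}\qquad G_+=G\big(\min\{\tilde\gamma+\varphi_0,\,\pi/2\}\big).
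$$

Since $\Omega$ ranges over a disc and $p=a_{+0}-q\,\Omega$, we obtain

$$
p_\pm\sin\gamma=\max\{0,\;G_\pm\pm q\mu_0\}. \tag{29}
$$

Every observable entering (19) with (29) has already been measured.

## 5 From a Bound to a Determination of γ

We obtained a bound, and not a value of $\gamma$, because the relative phase in (16) is unobservable. The corresponding phase for $B_d\to\pi^\mp K^{*\pm}$ can be measured in the $K_S\pi^+\pi^-$ Dalitz plot [16, 17]. As we now show, the same Dalitz plot also contains the amplitude that fixes the electroweak penguin.

In this section, all amplitudes refer to vector–pseudoscalar final states and are normalized to the CP-averaged rate of $B^+\to\pi^+K^{*0}$. Listing the contractions as before, we find

$$
\begin{aligned}
\psi_{+0}&\equiv A(B^+\to\pi^+K^{*0})={\cal P}-q\,{\cal E}'+({\cal U}+{\cal A})\,e^{i\gamma},\\
\psi_{-+}&\equiv A(B_d^0\to\pi^-K^{*+})={\cal P}-q\,{\cal C}'+({\cal U}+{\cal T})\,e^{i\gamma},\\
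\psi_{00}&\equiv-\sqrt2\,A(B_d^0\to\rho^0K^0)=\tilde{\cal P}+q\,{\cal T}'+(\tilde{\cal U}-{\cal C})\,e^{i\gamma}.
\end{aligned} \tag{30}
$$

The tilde marks penguin contractions in which the spectator enters the vector meson. They are unrelated to ${\cal P}$ and ${\cal U}$.

In both ${\cal C}$ and ${\cal C}'$, the vector meson is emitted and the spectator enters the pseudoscalar. The exchange $\bar s\leftrightarrow\bar u$ maps one contraction onto the other, so that ${\cal C}'={\cal C}$ in the symmetry limit. With $\Omega\equiv\tilde{\cal U}-{\cal E}'$, we have identically

$$
a_{-+}-q\,u_{00}=a_{+0}-q\,\Omega+\eta,\qquad\eta=q\,({\cal C}-{\cal C}'). \tag{31}
$$

The colour-allowed amplitudes ${\cal T}$ and ${\cal T}'$ are now absent from the remainder.

In the symmetry limit, the amplitudes $u$ of $B^+\to\overline{K^{*0}}K^+$, $B_d^0\to K^{*0}\overline{K^0}$ and $B^0_d\to K^{*-}K^+$ are ${\cal U}+{\cal A}$, $\tilde{\cal U}+{\cal U}_A$ and ${\cal E}+{\cal U}_A$, respectively. Hence (27) and (28) hold with the CP-averaged rates of these three modes in place of $R_+$, $R_K$ and $R_E$. These expressions and (31) agree with Tables II and III of [20].

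A time-dependent analysis of $B_d\to K_S\pi^+\pi^-$, combined with $2\beta$, yields the resonance amplitudes $\psi_{-+}$, $\bar\psi_{-+}$, $\psi_{00}$ and $\bar\psi_{00}$ up to one common phase. Their relative sign is fixed by the $SU(3)$-invariant vector-meson coupling. In the symmetry limit, the two poles enter the $B^0_d\to K^0\pi^+\pi^-$ amplitude, up to a common factor, as

$$
\psi_{-+}\,\frac{(p_{K^0}-p_{\pi^+})\cdot p_{\pi^-}}{m_{K^*}^2-s_{K^0\pi^+}}\;-\;\psi_{00}\,\frac{(p_{\pi^-}-p_{\pi^+})\cdot p_{K^0}}{m_\rho^2-s_{\pi^+\pi^-}},
$$

with complex pole masses.

By (5), the modulus of the left-hand side of (31) is $D(\gamma)/\sin\gamma$, where

$$
D(\gamma)=\frac12\left|\bar\psi_{-+}\,e^{i\gamma}-\psi_{-+}\,e^{-i\gamma}-q\,(\psi_{00}-\bar\psi_{00})\right| \tag{32}
$$

is a measured function. For $|\eta|\le\bar\eta$, the triangle inequality gives our second result:

$$
\boxed{\;G_--q\mu_0-\bar\eta\sin\gamma\;\le\;D(\gamma)\;\le\;G_++q\mu_0+\bar\eta\sin\gamma\;} \tag{33}
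$$

This condition is again sufficient. The phase of $a_{+0}$ is free, and $\eta-q\,\Omega$ ranges over a disc, so (31) can be solved whenever (33) holds. Choosing ${\cal U}$ and $\tilde{\cal U}$ at will, we then fix ${\cal E}'$ from $\Omega$ and ${\cal P}$ from $a_{+0}$. Next we fix ${\cal A},{\cal T},{\cal C}$ from the three amplitudes $u$, ${\cal C}'$ from $\eta$, and $\tilde{\cal P}$ from $a_{00}$. Equation (31) guarantees that $a_{-+}$ is reproduced.

Unlike (19), the condition (33) collapses to isolated values of $\gamma$ when the allowances vanish. For $\mu_+=\mu_0=\bar\eta=0$ it reads $D^2(\gamma)-\sin^2\gamma=0$. The left-hand side is a trigonometric polynomial of degree at most two, so it has at most four zeros unless it vanishes identically.

In the latter case, the coefficient of $e^{2i\gamma}$ and the constant term require

$$
\bar\psi_{-+}\psi_{-+}^*=1,\qquad|\psi_{-+}|^2+|\bar\psi_{-+}|^2+q^2\,|\psi_{00}-\bar\psi_{00}|^2=2 .
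$$

These imply $|\psi_{-+}-\bar\psi_{-+}|^2+q^2|\psi_{00}-\bar\psi_{00}|^2=0$. Thus $\gamma$ is determined up to a discrete ambiguity as soon as one of the two neutral amplitudes differs from its CP conjugate. No strong phase is needed.

If $\varphi$ is measured through interference with $B^\pm\to\chi_{c0}K^\pm$, the reference channel proposed in [17], both $G_\pm$ are replaced by $G(\gamma-\varphi)$. The rescattering term $u_{+0}$ is then included without $SU(3)$.

## 6 An Illustration with Simple Examples

For real $a_{00}$ and $u_{00}$, we have $\xi_{00}=e^{-2i\phi}$ and $z=\sin\phi/\sin(\gamma-\phi)$. If $A_0=0$, $\bar\eta=0$ and rescattering is known to be absent, (20) becomes

$$
R\ge f(\gamma)\equiv\frac{(1+qz)^2\sin^2\gamma}{1+2q^2z\cos\gamma+q^4z^2}. \tag{34}
$$

We choose the "true" value $\gamma=65^\circ$, together with $q=0.64$, ${\cal P}=1$ and ${\cal T}={\cal T}'=-0.2$. For two values of ${\cal C}={\cal C}'$, we obtain:

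| ${\cal C}$ | $R$ | $\phi$ | edge of the excluded range, from (3) with $\kappa=1$ | values of $f$ | edge from (34) |
|---|---|---|---|---|---|
| $-0.08$ | $0.967$ | $4.58^\circ$ | $79.6^\circ$ | $f(70^\circ)=0.960$, $f(71^\circ)=0.973$ | $70.6^\circ$ |
| $+0.08$ | $0.780$ | $-4.94^\circ$ | $62.0^\circ$ | $f(67^\circ)=0.773$, $f(68^\circ)=0.784$ | $67.6^\circ$ |

Both cases have $\epsilon\approx0.05$. In the first, the new bound is stronger by $9^\circ$. In the second, the bound without electroweak penguins excludes the true value, and $B^\pm\to K^\pm K$ gives no warning of this. The new bound allows the true value and lies within $3^\circ$ of it.

Next we include rescattering through (29), using rounded values close to the present averages [2, 3]:

$$
R=0.90,\quad A_0=0.075,\quad R_+=R_K=0.054,\quad R_E=0.0035,\quad\sin2\beta=0.71 .
$$

We set $A_+=C_{\pi^0K_S}=0$ and choose $\zeta=1.2$ and $\bar\eta=0.01$. Then $\varphi_0=3.7^\circ$, $q\mu_0=0.052$ and $F_+=0.948\sqrt n$.

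According to (19), $\gamma=90^\circ$ is excluded for both solutions of (7) if $S_{\pi^0K_S}>0.74$. For $S_{\pi^0K_S}=0.80$, the excluded range begins between $80^\circ$ and $81^\circ$. Experimental errors are not included in these numbers.

The present value $S_{\pi^0K_S}=0.64\pm0.13$ [2] does not exclude $90^\circ$. Since (19) is optimal, the exclusion suggested by (2) cannot yet be established from these inputs.

Finally, consider $B\to\pi K^*$ with ${\cal P}=1$, ${\cal T}=-0.35$, ${\cal C}=-0.10$, real ${\cal C}'$ and no rescattering. The angle $g$ extracted from $D(g)=\sin g$ satisfies, on the branch near the true value,

$$
{\cal T}\sin(g-\gamma)=q\,({\cal C}'\sin g-{\cal C}\sin\gamma). \tag{35}
$$

For ${\cal C}'={\cal C}$ we recover $g=65^\circ$. Omitting the electroweak penguin correction from (32) would instead give $75.2^\circ$.

For ${\cal C}'=(1+\delta)\,{\cal C}$, the first-order shift is

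$$
g-\gamma=\delta\,\frac{k\sin\gamma}{1-k\cos\gamma},\qquad k=q\,\frac{\cal C}{\cal T}, \tag{36}
$$

which is $2.1^\circ$ for $\delta=20\%$. The same formula with $k\approx q$ applies to an extraction from the weak phase of an $I=3/2$ amplitude, where it gives $9.1^\circ$. At equal relative breaking, the sensitivity is thus reduced by a factor of about four.

Two qualifications apply. Factorization may describe the breaking better for colour-allowed than for colour-suppressed amplitudes. Moreover, an allowance $q\mu_0=0.05$ would add about $\pm9^\circ$ in this example, so the precision of (33) depends on how small the neutral $K^*\bar K$ rates are.

## 7 Conclusions

We have shown that the electroweak penguin correction to the bound on $\gamma$ from $B_d\to\pi^\mp K^\pm$ and $B^\pm\to\pi^\pm K$ can be taken from experiment, as was done for the rescattering correction in [5]. The resulting bound (19) includes all topologies, needs no estimate of the tree amplitude, and is both necessary and sufficient for its inputs. In combination with (29), it is independent of $SU(3)$ breaking in the dominant penguin amplitude. For $B\to\pi K^*$, the $\rho^0K_S$ amplitudes supply the same correction, and the bound becomes the determination (33).

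Some theoretical input remains. The allowances for symmetry breaking, including the effects of $Q_7$ and $Q_8$, cannot be obtained from the observables used here. Present $B\to\pi K$ data do not yet exclude $\gamma=90^\circ$ through (19), and we do not claim a precision comparable to that of $B\to DK$ decays. With $\gamma$ taken from those decays, (19) and (33) become tests of the Standard Model. A violation could not be attributed to a failure of colour suppression or to large rescattering, and would require new physics or symmetry breaking beyond the stated allowances.
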